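\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{them}{Theorem}[section]
\newtheorem{lem}[them]{Lemma}
\newtheorem{prop}[them]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[them]{Definition}
\newtheorem{remark}[them]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ie}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
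\newcommand{\Ua}{U_{\rm ans}}
\newcommand{\Ue}{U_{\rm ext}}
\newcommand{\Vr}{V_{\rm rad}}
\newcommand{\Vc}{V_{\rm cor}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Sharp Envelope Approximation for Interface Wave-Packets in Maxwell's Equations with and without Resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider transverse magnetic wave-packets of amplitude $\eps$ guided by the interface between two Kerr dielectrics. Dohnal, Schnaubelt and Tietz justified the nonlinear Schr\"odinger (NLS) approximation for this quasilinear Maxwell problem with the error $\eps^{3/2-\delta}$. They assumed a non-resonance condition and left the existence of suitable initial data open. We construct such data, for exactly those charge densities which allow them, and we decide for every guided mode whether the approximation is valid. If the third harmonic is not resonantly excited, the Sobolev error is of order $\eps^{3/2}$. If it is excited but has a different group velocity, the error is of order $\eps$. Both exponents are optimal. If the group velocities agree as well, the approximation fails. Both resonant cases occur. The estimates need only $H^3$ envelopes and extend beyond the time scale $\eps^{-2}$.
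\end{abstract}

\noindent{\bf 2020 MSC:} 35Q61, 35Q55, 35L50.

\noindent{\bf Key words:} Maxwell's equations, Kerr nonlinearity, interface, envelope approximation, compatibility conditions, third harmonic resonance.

\section{Introduction}

The boundary between two inhomogeneous dielectrics can act as a waveguide. A weak pulse trapped there travels over long distances, so that a Kerr nonlinearity has time to reshape it. One usually describes this effect by a nonlinear Schr\"odinger equation (NLS) for the envelope of the pulse. We determine when this description is correct and how accurate it is.

Error estimates for the NLS approximation go back to \cite{Kal,KSM}. Periodic media are treated in \cite{BSTU,DR} and a scalar quasilinear waveguide model in \cite{LS}. For a quasilinear Klein--Gordon equation on large tori, times beyond the natural scale are reached in \cite{FG}. The counterexamples in \cite{Sch,SSZ} show that formally correct amplitude equations can give wrong predictions.

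For the vectorial Maxwell system with an interface, the only justification known to us is due to Dohnal, Schnaubelt and Tietz \cite[Theorem 1.1]{DST}. For packets of amplitude $\eps$ they bound the error by $C\eps^{3/2-\delta}$, $\delta>0$, in a piecewise $H^3$-norm on time intervals $[0,T_0\eps^{-2}]$. They require envelopes at least in $H^7$ and exclude a resonance with the third harmonic. Moreover, the initial data must be $\eps^{3/2}$-close to the ansatz and satisfy nonlinear compatibility conditions. The existence of such data, and of data with prescribed charges, is posed as an open problem in \cite[Remark 1.2]{DST}. The earlier work \cite{DRT} achieves vanishing charges, but only at a distance $\eps^a$ with $a<1$. We solve both problems, remove the loss $\delta$, and replace the non-resonance assumption by a necessary and sufficient condition.

Several ideas used below come from earlier work. The non-resonant correctors are those of \cite{DST}. So is the strategy, originating in \cite{SS}, of recovering normal derivatives from the equations and the divergence. Adjusting normal traces to meet compatibility conditions is classical for linear problems, see \cite{RM}. In diffractive optics it is known that waves with different group velocities decouple at the price of sublinearly growing correctors, see \cite{JMR,Lan1,Lan2}. This is the mechanism behind the exponent $1$ below. Sets of carrier waves which are closed under resonances appear in \cite{BF}, and Schr\"odinger systems for a wave and its third harmonic in \cite{SBK,OP}.

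\medskip
Let $\R^2_\pm=\{x\in\R^2:\pm x_1>0\}$ and $\Gamma=\{x_1=0\}$, and let $\jump f$ be the trace of $f$ on $\Gamma$ from $\R^2_+$ minus that from $\R^2_-$. The unknown $U=(U_1,U_2,U_3)$ consists of the electric field $U_E=(U_1,U_2)$ and the transverse magnetic field $U_3$. With material coefficients $\epsilon_1(x_1)$, $\epsilon_3(x_1)$ and a constant $\mu_0>0$ we put
\begin{gather*}
\Lambda=\operatorname{diag}(\epsilon_1,\epsilon_1,\mu_0),\qquad N(U)=\epsilon_3(U_1^2+U_2^2)(U_1,U_2,0),\qquad \Phi(U)=\Lambda U+N(U),\\
\cA U=(-\pa_2U_3,\ \pa_1U_3,\ \pa_1U_2-\pa_2U_1).
\end{gather*}
The Maxwell problem of \cite{DST} is
\begin{equation}\label{E:Max}
\pa_t\Phi(U)+\cA U=0\ \text{ on }\R^2_\pm,\qquad \jump{U_2}=\jump{U_3}=0,\qquad U(0)=U^{(0)}.
\end{equation}
The displacement field is $\cD(U)=\Phi(U)_E$. Since $\pa_t\cD(U)=(\pa_2U_3,-\pa_1U_3)$ in distributions on $\R^2$, the charge densities
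\begin{equation}\label{E:charges}
\varrho_0=\nabla\cdot\cD(U)\ \text{ on }\R^2_\pm,\qquad \varrho_\Gamma=\jump{\cD_1(U)}
\end{equation}
do not depend on time. As in (A1)--(A4) of \cite{DST}, we assume
\begin{equation}\label{H1}
\epsilon_1,\epsilon_3\in C^3(\R_\pm)\cap W^{3,\infty}(\R_\pm),\quad \inf\epsilon_1>0,\quad \epsilon_j(x_1)\to\epsilon_j^{\pm\infty}\ \text{ as }x_1\to\pm\infty.\tag{H1}
\end{equation}
A wave $w(x_1)\e^{\ie(kx_2-\omega t)}$ solves the linearized problem if
\begin{equation}\label{E:ev}
L(k)w+\omega\Lambda w=0,\qquad L(k)w=(kw_3,\ \ie w_3',\ kw_1+\ie w_2'),\qquad w\in L^2(\R)\times H^1(\R)^2.
\end{equation}
Our only spectral assumption is that the carrier wave is a guided mode:
\begin{equation}\label{H2}
\nu_0\in\R\setminus\{0\}\text{ is an eigenvalue of \eqref{E:ev} at }k=k_0,\qquad k_0^2>\mu_0\nu_0^2\epsilon_1^{\pm\infty}.\tag{H2}
\end{equation}
We call an odd number $l\ge1$ \emph{resonant} if $l\nu_0$ is an eigenvalue at $k=lk_0$. By Section~\ref{S:lin} this eigenvalue is simple and lies on an analytic dispersion curve. Let $\nu_1^{(l)}$ and $\nu_2^{(l)}$ be the first two derivatives of this curve at $lk_0$, and let $m^{(l)}$ be an eigenfunction with $\int\Lambda m^{(l)}\cdot\overline{m^{(l)}}\dd x_1=1$. (The dot product is bilinear.) For $l=1$ we omit the superscript. A resonant $l$ is \emph{locked} if $\nu_1^{(l)}=\nu_1$. If $3$ is resonant, we set
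\[
\gamma=\int_\R\epsilon_3\,(m_E\cdot m_E)\;m_E\cdot\overline{m^{(3)}_E}\dd x_1,\qquad \sigma=\nu_1^{(3)}-\nu_1 .
\]
Otherwise we set $\gamma=0$.

With $\theta=k_0x_2-\nu_0t$, $X=\eps(x_2-\nu_1t)$ and $T=\eps^2t$, the wave-packet is
\begin{equation}\label{E:ans}
\Ua=\eps A(X,T)\,m(x_1)\e^{\ie\theta}+\cc,
\end{equation}
where $A$ solves
\begin{equation}\label{E:NLS}
\ie\pa_TA=-\tfrac12\nu_2\pa_X^2A+\kappa|A|^2A,\qquad \kappa=-\nu_0\int_\R\epsilon_3\big(2|m_E|^4+|m_E\cdot m_E|^2\big)\dd x_1 .
\end{equation}
For $A_0=A(\cdot,0)\in H^3(\R)$ the solution is global and bounded. This follows from the conservation of mass and energy if $\nu_2\ne0$, and from $|A|=|A_0|$ if $\nu_2=0$. The growth of the error is measured by
\begin{equation}\label{E:Theta}
\Theta(T)=(1+T)\exp\int_0^T\|A(\cdot,S)\|_{L^\infty}^2\dd S .
\end{equation}
Given $c_0>0$, we call $U^{(0)}\in\cH^3$ \emph{admissible} if it is compatible in the sense of Definition~\ref{D:comp} and
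\begin{equation}\label{E:adm}
\|U^{(0)}-\Ua(0)\|_{\cH^3}\le c_0\eps^{3/2}.
\end{equation}
The piecewise Sobolev spaces $\cH^n$, $\cG^3$ and the norms $\tn{\cdot}_n$ are defined at the end of this section.

\begin{them}[Approximation Theorem]\label{T:main}
Assume \eqref{H1} and \eqref{H2}. Let $A$ solve \eqref{E:NLS} with $0\ne A_0\in H^3(\R)$, and let $c_0>0$.
\begin{enumerate}
\item[(i)] \emph{Validity.} Suppose that $\gamma=0$ and set $\lambda=\frac32$, or that $\gamma\ne0$, $\sigma\ne0$ and set $\lambda=1$. There are $c,C,\eps_0>0$ with the following property. Let $\eps<\eps_0$ and define $T_\eps$ by $\Theta(T_\eps)=\eps^{-c}$. For every admissible $U^{(0)}$, problem \eqref{E:Max} has a solution $U\in\cG^3$ on $[0,T_\eps\eps^{-2}]$, and there
\begin{equation}\label{E:main}
\|(U-\Ua)(t)\|_{\cH^3}\le C\,\Theta(\eps^2t)^C\eps^{\lambda},\qquad \|(U-\Ua)(t)\|_{L^\infty}\le C\,\Theta(\eps^2t)^C\eps^{3/2}.
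\end{equation}
If $A_0\in H^6(\R)$, the $\cH^3$-norm can be replaced by $\tn{\cdot}_3$, which includes time derivatives.
\item[(ii)] \emph{Optimality.} There is $c_1>0$ such that, for small $\eps$, every solution $U\in\cG^3$ on $[0,1]$ satisfies
\begin{equation}\label{E:low}
\sup_{0\le t\le1}\|(U-\Ua)(t)\|_{L^2}\ge c_1\eps^{3/2}.
\end{equation}
If $\gamma\ne0$ and $\sigma\ne0$, the solutions from (i) satisfy, for each $T>0$,
\begin{equation}\label{E:limit}
\lim_{\eps\to0}\eps^{-2}\big\|\Lambda^{1/2}(U-\Ua)(T\eps^{-2})\big\|_{L^2}^2=\frac{18\,\nu_0^2|\gamma|^2}{|\sigma|}\int_0^T\Big|\int_\R A(X,S)^3\dd X\Big|^2\dd S .
\end{equation}
\item[(iii)] \emph{Failure.} Suppose that $\gamma\ne0$ and $\sigma=0$. For each $T_0>0$ there is $c_2>0$ such that, for small $\eps$, every solution $U\in\cG^3$ on $[0,T_0\eps^{-2}]$ satisfies
\[
\sup_{0\le t\le T_0\eps^{-2}}\|(U-\Ua)(t)\|_{L^\infty}\ge c_2\,\eps .
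\]
\end{enumerate}
\end{them}

The packet has size $\eps$ in $L^\infty$ and $\eps^{1/2}$ in $\cH^3$. Thus the NLS approximation is valid if and only if $\gamma=0$ or $\sigma\ne0$. The lower bounds \eqref{E:low} and (iii) hold for all initial data.

The next result provides admissible data. We regard $\varrho=\varrho_0+\varrho_\Gamma\delta_\Gamma$ as a distribution on $\R^2$ and put
\[
\|\varrho\|_*=\|\varrho_0\|_{\cH^2}+\|\varrho_\Gamma\|_{H^{5/2}(\Gamma)}+\big\||\xi|^{-1}\widehat\varrho\,\big\|_{L^2(\R^2)} .
\]

\begin{them}[Initial Data]\label{T:data}
Assume \eqref{H1} and \eqref{H2}. Let $A_0\in H^3(\R)$ and $c_0>0$. There are $C,\eps_0>0$ such that the following holds for $\eps<\eps_0$.
\begin{enumerate}
\item[(i)] If $\varrho$ is real and $\|\varrho\|_*\le c_0\eps^{3/2}$, in particular if $\varrho=0$, then there is a compatible $U^{(0)}\in\cH^3$ which satisfies \eqref{E:charges} and $\|U^{(0)}-\Ua(0)\|_{\cH^3}\le C\eps^{3/2}$.
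\item[(ii)] Conversely, the charges of every $U^{(0)}$ obeying \eqref{E:adm} satisfy $\|\varrho\|_*\le C\eps^{3/2}$.
\end{enumerate}
\end{them}

\begin{prop}[Resonant Media]\label{P:ex}
Each of the cases $\gamma\ne0\ne\sigma$ and $\gamma\ne0=\sigma$ occurs for a medium and a carrier wave satisfying \eqref{H1} and \eqref{H2}, with $\epsilon_3>0$ and $\epsilon_1$ discontinuous at $0$. In addition one can arrange that $5$, $7$ and $9$ are not resonant.
\end{prop}

\begin{remark}
1. The hypotheses of \cite[Theorem 1.1]{DST} imply $\gamma=0$ and $A_0\in H^6$. Hence \eqref{E:main} gives that theorem with $\delta=0$. The condition $A_0\in H^3$ is needed already for $\Ua(0)\in\cH^3$. The exponent $\lambda=1$ is attained whenever $\int A_0^3\dd X\neq0$.

2. Since $A$ is bounded, we always have $T_\eps\ge c'|\log\eps|$ with some $c'>0$. If $\|A(\cdot,T)\|_{L^\infty}=O(T^{-1/2})$, then $\Theta$ grows polynomially and the estimates hold up to times $\eps^{-2-c'}$. Such decay holds for small localized $A_0$ when $\nu_2\ne0$, see \cite{HN}.

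3. In case (iii), Theorem~\ref{T:sys} identifies the correct dynamics if none of $5,7,9$ is locked. The solution then exists on the time scale $\eps^{-2}$ and follows a system of two Schr\"odinger equations. We do not describe the dynamics when infinitely many locked harmonics are excited. We also do not claim that $T_\eps$ is optimal.
\end{remark}

We write $\cH^n$ and $\mathcal W^{n,\infty}$ for the spaces of functions whose restrictions to both sides of the interface lie in $H^n$ and $W^{n,\infty}$, respectively. Derivatives are taken on each side unless stated otherwise, and the number of components is suppressed. On a compact time interval $I$ we use $\cG^3=\bigcap_{j=0}^3C^j(I,\cH^{3-j}(\R^2))$ and
\[
\tn{f(t)}_n=\sum_{|\alpha|\le n}\|\pa^\alpha f(t)\|_{L^2(\R^2)},\qquad \pa^\alpha=\pa_1^{\alpha_1}\pa_2^{\alpha_2}\pa_t^{\alpha_t}.
\]
The $L^2$ scalar product $\langle\cdot,\cdot\rangle$, on $\R$ or $\R^2$, is linear in the first argument. Solutions of \eqref{E:Max} are real.

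Section~\ref{S:lin} deals with the eigenvalue problem. In Section~\ref{S:amp} we set up the amplitude equations and state the general approximation result, and in Section~\ref{S:res} we construct an approximate solution. Theorem~\ref{T:data} is proved in Section~\ref{S:data} and Theorem~\ref{T:main} in Section~\ref{S:proof}. Appendix~\ref{S:ex} contains the proof of Proposition~\ref{P:ex}.

\section{Linear eigenvalue problem}\label{S:lin}

All profiles in $x_1$ will belong to the algebra $\cX=\cH^3(\R)\cap\mathcal W^{3,\infty}(\R)$. It is invariant under multiplication by $\epsilon_1$, $\epsilon_3$ and $p:=1/\epsilon_1$.

\begin{lem}\label{L:lin}
Let $k,\omega\in\R$ satisfy $\omega\ne0$ and $k^2>\mu_0\omega^2\epsilon_1^{\pm\infty}$, and let $\cT=L(k)+\omega\Lambda$.
\begin{enumerate}
\item[(a)] $\cT$ is self-adjoint in $L^2(\R)^3$, has closed range, and $\dim\ker\cT\le1$.
\item[(b)] If $\cT v=f\in\cX$, then $v\in\cX$.
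\item[(c)] If $\cT v=f$ and $\e^{\eta|x_1|}f\in L^2$ for some $\eta>0$, then $\e^{\eta'|x_1|}v\in L^2$ for some $\eta'>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The operator $\cT$ is a bounded symmetric perturbation of the self-adjoint operator $L(0)$. The equation $\cT v=f$ is equivalent to $u:=v_3\in H^1(\R)$ together with
\begin{gather}
v_1=\omega^{-1}p\,(f_1-ku),\qquad v_2=\omega^{-1}p\,(f_2-\ie u'),\label{E:elim}\\
-(pu')'+(k^2p-\mu_0\omega^2)u=kpf_1+\ie(pf_2)'-\omega f_3\quad\text{in }H^{-1}(\R).\label{E:SL}
\end{gather}
The potential $k^2p-\mu_0\omega^2$ has positive limits at $\pm\infty$. So the left side of \eqref{E:SL} is a compact perturbation of a coercive operator $H^1\to H^{-1}$, and it has closed range. The right side depends continuously on $f\in L^2$. Hence $\cT$ has closed range. For two $H^1$-solutions of the homogeneous equation, the Wronskian $p(u\tilde u'-u'\tilde u)$ is constant and integrable, so it vanishes. This proves (a).

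For (b) we start from $v_2,v_3\in L^2\cap L^\infty$. If $v_2,v_3\in\cH^j\cap\mathcal W^{j,\infty}$ with $j\le3$, then $v_1$ lies in this space by the first row of $\cT v=f$. The other two rows give the same for $v_2'$ and $v_3'$, and we iterate.

For (c) we test \eqref{E:SL} with $\e^{2\eta'\min\{|x_1|,r\}}u$. The potential has a positive lower bound outside a compact set. For small $\eta'$ we therefore obtain an $H^1$-bound for $\e^{\eta'\min\{|x_1|,r\}}u$ which is uniform in $r$. Now let $r\to\infty$ and use \eqref{E:elim}.
\end{proof}

The hypothesis of the lemma is invariant under $(k,\omega)\mapsto(lk,l\omega)$. By \eqref{H2} it thus applies to all the operators
\[
\cT_l=L(lk_0)+l\nu_0\Lambda,\qquad l=1,3,5,\dots
\]
Let $\cT_l^+$ be the inverse of $\cT_l$ on $(\ker\cT_l)^\perp$, extended by zero on $\ker\cT_l$. It preserves $\cX$. The second and third components of $\cT_l^+f$ are continuous at $x_1=0$.

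If $l$ is resonant, (a) shows that $l\nu_0$ is a simple isolated eigenvalue of $-\Lambda^{-1}L(lk_0)$, which is self-adjoint for the weight $\Lambda$. In particular, assumption (A5) of \cite{DST} is automatic. Analytic perturbation theory \cite[Chapter VII]{Kato} yields the dispersion curve. Put $L_1w=(w_3,0,w_1)$ and $n^{(l)}=-\cT_l^+(L_1+\nu_1^{(l)}\Lambda)m^{(l)}$. Differentiating \eqref{E:ev} once and twice in $k$ gives
\begin{equation}\label{E:disp}
\begin{gathered}
\nu_1^{(l)}=-\langle L_1m^{(l)},m^{(l)}\rangle,\qquad \cT_ln^{(l)}=-(L_1+\nu_1^{(l)}\Lambda)m^{(l)},\\
\nu_2^{(l)}=-2\big\langle(L_1+\nu_1^{(l)}\Lambda)n^{(l)},m^{(l)}\big\rangle .
\end{gathered}
\end{equation}
By (b) and (c), the profiles $m^{(l)}$ and $n^{(l)}$ belong to $\cX\cap L^1$.

\section{Envelope approximation; amplitude equations}\label{S:amp}

Let $\cL=\Lambda\pa_t+\cA$ and $M=L_1+\nu_1\Lambda$. For $v=v(x_1,X,T)$ one computes
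\begin{equation}\label{E:L}
\cL\big(v\,\e^{\ie l\theta}\big)=\big(-\ie\cT_lv-\eps M\pa_Xv+\eps^2\Lambda\pa_Tv\big)\e^{\ie l\theta}.
\end{equation}
It costs nothing to treat several locked harmonics at once. Let $\cJ\ni1$ be a finite set of locked numbers and $A=(A_j)_{j\in\cJ}$. We generalize \eqref{E:ans} to
\begin{equation}\label{E:ansJ}
\Ua=\eps\sum_{j\in\cJ}A_j(X,T)\,m^{(j)}\e^{\ie j\theta}+\cc,\qquad\text{so that}\qquad N(\Ua)=\eps^3\sum_lF_l(A)\e^{\ie l\theta}+\cc
\end{equation}
Sums over $l$ run through the odd numbers from $1$ to $3\max\cJ$. Each $F_l$ is a cubic form in $A,\overline A$ with coefficients in $\cX$. We set
\[
f_l(A)=\ie l\nu_0\langle F_l(A),m^{(l)}\rangle\ \text{ if $l$ is resonant},\qquad f_l=0\ \text{ otherwise}.
\]
The amplitude equations are
\begin{equation}\label{E:sys}
\pa_TA_j=\tfrac\ie2\nu_2^{(j)}\pa_X^2A_j+f_j(A),\qquad j\in\cJ .
\end{equation}
Let $\cK$ be the set of those $l\notin\cJ$ for which $f_l$ is not the zero polynomial. We call $\cJ$ \emph{closed} if no element of $\cK$ is locked. This means $\sigma_l:=\nu_1^{(l)}-\nu_1\ne0$ for all $l\in\cK$.

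\begin{them}\label{T:sys}
Assume \eqref{H1} and \eqref{H2}, and let $\cJ$ be closed. Let $A$ be the maximal solution of \eqref{E:sys} with a datum in $H^3(\R)$, and define $\Theta$ by \eqref{E:Theta}. Then the conclusion of Theorem~\ref{T:main}(i) holds for the ansatz \eqref{E:ansJ}, with $\lambda=\frac32$ if $\cK=\emptyset$ and $\lambda=1$ otherwise. Theorem~\ref{T:data} also holds for this ansatz.
\end{them}

For $\cJ=\{1\}$ we have
\[
F_1=\epsilon_3|A|^2A\,\big(2|m_E|^2m_E+(m_E\cdot m_E)\overline{m_E},\,0\big),\qquad F_3=\epsilon_3A^3(m_E\cdot m_E)(m_E,0).
\]
So \eqref{E:sys} is \eqref{E:NLS} and $f_3=3\ie\nu_0\gamma A^3$. The set $\{1\}$ is closed exactly if $\gamma=0$ or $\sigma\ne0$. Hence Theorem~\ref{T:sys} contains Theorem~\ref{T:main}(i).

If $3$ is locked but $5,7,9$ are not, then $\cJ=\{1,3\}$ is closed. Starting from $A_3(\cdot,0)=0$, we get $\pa_TA_3(\cdot,0)=3\ie\nu_0\gamma A_1(\cdot,0)^3$. For $\gamma\ne0$ the third harmonic thus reaches the size of the packet, and \eqref{E:ans} fails in $L^2$ as well.

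\section{Estimation of the residual}\label{S:res}

We work in the setting of Theorem~\ref{T:sys}. The linear part of \eqref{E:sys} generates a unitary group on $H^s$, and $\|f_j(A)\|_{H^s}\le C_s\|A\|_{L^\infty}^2\|A\|_{H^s}$. Gronwall's inequality gives
\begin{equation}\label{E:tame}
\|A(\cdot,T)\|_{H^s}\le C_s\Theta(T)^{C_s}\|A(\cdot,0)\|_{H^s}.
\end{equation}
Thus $\Theta$ tends to infinity at the maximal existence time, and $T_\eps$ is well defined.

We write $g\preceq h$ if $g\le C\,\Theta(T)^Ch$ for $0\le T\le T_\eps$, with $C$ independent of $\eps$. Since $T\le\Theta(T)$, a bound $g\preceq\eps^s$ survives integration over $[0,T]$. It also implies $g\le\eps^{s-1/8}$ after decreasing $c\le\frac12$ and $\eps_0$. We do this only finitely many times.

Let $\mathsf D=(\eps\pa_X,\eps^2\pa_T)$. For an $\eps$-dependent function $u(X,T)$ we write $u\in\cS^s$ if $\|\mathsf D^\beta u\|_{H^s(\R)}\preceq1$ for each $\beta\in\mathbb N_0^2$. The class $\cS^s$ is closed under products if $s\ge1$, and $\pa_X$ maps $\cS^s$ into $\cS^{s-1}$.

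\subsection{Regularized envelopes and radiation}

Let $a=(a_j)$ solve \eqref{E:sys} with the datum obtained from $A(\cdot,0)$ by removing all frequencies of modulus larger than $1/\eps$.

\begin{lem}\label{L:a}
The solution $a$ exists on $[0,T_\eps]$ and satisfies
\[
a\in\cS^3,\qquad \pa_Ta\in\cS^1,\qquad \|a-A\|_{L^2}\preceq\eps^3,\qquad \|a-A\|_{L^\infty}\le\eps .
\]
\end{lem}

\begin{proof}
At $T=0$ we have $\|a\|_{H^{3+i}}\le C_i\eps^{-i}$ for $i\ge0$ and $\|a-A\|_{L^2}\le C\eps^3$. As long as $\|a-A\|_{L^\infty}\le\eps$, we have $\int_0^T\|a\|_{L^\infty}^2\dd S\le2\log\Theta+2$. Gronwall's inequality then gives $\|a\|_{H^{3+i}}\preceq\eps^{-i}$ and $\|a-A\|_{L^2}\preceq\eps^3$. By \eqref{E:tame} it follows that
\[
\|a-A\|_{L^\infty}\le C\|a-A\|_{L^2}^{1/2}\|a-A\|_{H^1}^{1/2}\preceq\eps^{3/2}.
\]
This closes the continuity argument on $[0,T_\eps]$. Derivatives in $T$ are bounded inductively by means of $\eps^2\pa_Ta_j=\frac\ie2\nu_2^{(j)}(\eps\pa_X)^2a_j+\eps^2f_j(a)$. So $a\in\cS^3$, and \eqref{E:sys} yields $\pa_Ta\in\cS^1$.
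\end{proof}

For $l\in\cK$ the forcing $f_l(a)$ excites a guided wave which leaves the packet. We describe its envelope by
\begin{equation}\label{E:b}
\eps\pa_Tb_l+\sigma_l\pa_Xb_l=f_l(a),\qquad b_l(\cdot,0)=0 .
\end{equation}

\begin{lem}\label{L:b}
We have $\|b_l\|_{L^\infty}\preceq1$, $\|b_l\|_{L^2}\preceq\eps^{-1/2}$ and $\pa_Xb_l,\ \eps\pa_Tb_l\in\cS^1$.
\end{lem}

\begin{proof}
We drop the index $l$ and write $f=f_l(a)$. Lemma~\ref{L:a} gives $f\in\cS^3$, $\pa_Tf\in\cS^1$ and $\|f\|_{L^1}+\|\pa_Tf\|_{L^1}\preceq1$. The solution of \eqref{E:b} is
\begin{equation}\label{E:bform}
b(X,T)=\frac1\eps\int_0^Tf(X-\sigma S/\eps,\,T-S)\dd S .
\end{equation}
Hence $\|b\|_{L^1}\preceq\eps^{-1}$. The function $f^*(Y)=\sup_{S\le T}|f(Y,S)|$ satisfies
\[
\|f^*\|_{L^1}\le\|f(\cdot,0)\|_{L^1}+\int_0^T\|\pa_Tf\|_{L^1}\dd S\preceq1 .
\]
Substituting $Y=X-\sigma S/\eps$ in \eqref{E:bform}, we get $|b|\le|\sigma|^{-1}\|f^*\|_{L^1}\preceq1$. The $L^2$-bound follows by interpolation. Next, \eqref{E:bform} yields
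\[
\eps\pa_Tb=f(X-\sigma T/\eps,0)+\int_0^T(\pa_Tf)(X-\sigma S/\eps,T-S)\dd S .
\]
So $\|(\eps\pa_X)^i\eps\pa_Tb\|_{H^1}\preceq1$ for all $i$, and by \eqref{E:b} the same holds for $\pa_Xb$. Derivatives in $T$ are handled inductively by $\eps^2\pa_T\pa_Xb=\eps\pa_Xf-\sigma(\eps\pa_X)\pa_Xb$. Thus $\pa_Xb\in\cS^1$ and $\eps\pa_Tb=f-\sigma\pa_Xb\in\cS^1$.
\end{proof}

\subsection{The extended ansatz}

We set $\Ue=V_0+\Vr+\Vc$ with
\begin{gather*}
V_0=\eps\sum_{j\in\cJ}a_jm^{(j)}\e^{\ie j\theta}+\cc,\qquad \Vr=\eps^2\sum_{l\in\cK}b_lm^{(l)}\e^{\ie l\theta}+\cc,\\
\Vc=-\ie\eps^2\sum_{j\in\cJ}\pa_Xa_j\,n^{(j)}\e^{\ie j\theta}+\eps^3\sum_lv_l\e^{\ie l\theta}+\cc
\end{gather*}
Here $v_l=-\ie\cT_l^+g_l$ and
\[
g_l=-\ie l\nu_0F_l(a)+\begin{cases}
\ie\pa_X^2a_l\,Mn^{(l)}+\pa_Ta_l\,\Lambda m^{(l)},&l\in\cJ,\\
-\pa_Xb_l\,Mm^{(l)}+\eps\pa_Tb_l\,\Lambda m^{(l)},&l\in\cK,\\
0,&\text{otherwise}.
\end{cases}
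\]
The field $\Ue$ satisfies the interface conditions in \eqref{E:Max} exactly. We write $\Res(V)=\pa_t\Phi(V)+\cA V$.

\begin{prop}\label{P:res}
For $|\alpha|\le4$ with $\alpha_1\le3$ we have
\begin{gather}
\|\pa^\alpha V_0\|_{L^2}\preceq\eps^{1/2},\qquad\|\pa^\alpha\Vr\|_{L^2}\preceq\eps,\qquad\|\pa^\alpha\Vc\|_{L^2}\preceq\eps^{3/2},\label{E:V2}\\
\|\pa^\alpha V_0\|_{L^\infty}\le C\eps\|A\|_{L^\infty}+C\Theta^C\eps^2,\qquad\|\pa^\alpha\Vr\|_{L^\infty}+\|\pa^\alpha\Vc\|_{L^\infty}\preceq\eps^2.\label{E:Vinf}
\end{gather}
Moreover, $\tn{\Res(\Ue)}_3\preceq\eps^{7/2}$.
\end{prop}

\begin{proof}
By \eqref{E:sys} and \eqref{E:b}, $v_l$ and $F_l(a)$ are finite sums of products $u(X,T)w(x_1)$. Here $w\in\cX$, and $u$ is $\pa_X^2a_j$, its conjugate, $\pa_Xb_l$ or a cubic monomial in $a,\overline a$. Each such $u$ satisfies
\begin{equation}\label{E:u}
u\in\cS^1,\qquad \eps\pa_Tu\in\cS^0 .
\end{equation}
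For the second property we use $\eps\pa_T\pa_X^2a=(\eps\pa_X)\pa_X\pa_Ta$ and $\eps\pa_T\pa_Xb_l=\pa_X(\eps\pa_Tb_l)$.

On $u\,\e^{\ie l\theta}$ the derivatives $\pa_2$ and $\pa_t$ act as $\ie lk_0+\eps\pa_X$ and $-\ie l\nu_0-\nu_1\eps\pa_X+\eps^2\pa_T$. For $\alpha_1\le3$ it follows that
\begin{equation}\label{E:scale}
\begin{aligned}
\|\pa^\alpha(uw\e^{\ie l\theta})\|_{L^2(\R^2)}&\le C\eps^{-1/2}\sum_{|\beta|\le|\alpha|}\|\mathsf D^\beta u\|_{L^2(\R)},\\
\|\pa^\alpha(uw\e^{\ie l\theta})\|_{L^\infty(\R^2)}&\le C\sum_{|\beta|\le|\alpha|}\|\mathsf D^\beta u\|_{L^\infty(\R)} .
\end{aligned}
\end{equation}
Since $\eps^{-1}\mathsf Da$ and $\eps^{-1}\mathsf Db_l$ belong to $\cS^1$, Lemmas~\ref{L:a} and~\ref{L:b} give \eqref{E:V2} and \eqref{E:Vinf}.

Now we insert $\Ue$ into \eqref{E:L}. The terms of order $\eps$ and $\eps^2$ vanish by $\cT_lm^{(l)}=0$ and \eqref{E:disp}. The coefficient of $\eps^3\e^{\ie l\theta}$ is $g_l-\ie\cT_lv_l$, which vanishes if $g_l\perp\ker\cT_l$. For resonant $l$ the formulas \eqref{E:disp} give
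\[
\langle g_l,m^{(l)}\rangle=-f_l(a)+\begin{cases}
-\frac\ie2\nu_2^{(l)}\pa_X^2a_l+\pa_Ta_l,&l\in\cJ,\\
\sigma_l\pa_Xb_l+\eps\pa_Tb_l,&l\in\cK,\\
0,&\text{otherwise}.
\end{cases}
\]
This is zero by \eqref{E:sys}, \eqref{E:b} and the definition of $\cK$. What remains is
\begin{align*}
\Res(\Ue)={}&\eps^4\Big(\sum_l\big[(\eps\Lambda\pa_T-M\pa_X)v_l+(\eps\pa_T-\nu_1\pa_X)F_l(a)\big]\e^{\ie l\theta}\\
&\qquad-\ie\sum_{j\in\cJ}\pa_X\pa_Ta_j\,\Lambda n^{(j)}\e^{\ie j\theta}+\cc\Big)+\pa_t\big(N(\Ue)-N(V_0)\big).
\end{align*}
By \eqref{E:u} all envelopes in the large bracket belong to $\cS^0$. By \eqref{E:scale} this part contributes $\preceq\eps^{7/2}$.

Each monomial of $N(\Ue)-N(V_0)$ has a factor from $\Vr+\Vc$. If it also has a factor from $V_0$, we estimate that one in $L^2$ and the others in $L^\infty$, and obtain $\eps^{1/2}\cdot\eps\cdot\eps^2$. Otherwise we obtain $\eps\cdot\eps^2\cdot\eps^2$. The same bounds hold after applying $\pa^\alpha\pa_t$ with $|\alpha|\le3$.
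\end{proof}

\section{Local existence and compatible initial data}\label{S:data}

For a solution of \eqref{E:Max} with small values one has $\pa_t^jU=\cQ_j(U)$, where $\cQ_0(U)=U$ and
\[
\cQ_1(U)=-\Phi'(U)^{-1}\cA U,\qquad \cQ_2(U)=-\Phi'(U)^{-1}\big(\cA\cQ_1(U)+N''(U)[\cQ_1(U),\cQ_1(U)]\big).
\]
Let $B_\Gamma U=(\jump{U_2},\jump{U_3})$.

\begin{defi}\label{D:comp}
A real field $U^{(0)}\in\cH^3$ is \emph{compatible} if $B_\Gamma\cQ_j(U^{(0)})=0$ for $j=0,1,2$.
\end{defi}

These are the nonlinear compatibility conditions of order $3$ from \cite{DST}. We quote the following result from \cite[Theorem 5.7 and the beginning of Section 6]{DST}, where it is adapted from \cite{SS}.

\begin{them}[Local Existence]\label{T:loc}
Under \eqref{H1} there is $r_0>0$ with the following property. For compatible $U^{(0)}$ with $\|U^{(0)}\|_{L^\infty}<r_0$, problem \eqref{E:Max} has a unique maximal solution, which lies in $\cG^3$ on compact subintervals of $[0,t_M)$. If $t_M<\infty$ and $\|U(t)\|_{L^\infty}\le r_0$ for all $t<t_M$, then $\|U(t)\|_{\cH^3}$ is unbounded.
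\end{them}

\subsection*{Solving the compatibility conditions}

We take $W=\Phi(U)$ as the unknown, because the constraints \eqref{E:charges} are linear in $W$. The space $\cH^3$ is an algebra, and its elements are multipliers of $\cH^s$ for $s\le3$. Thus $\Phi$ is an odd analytic diffeomorphism near $0\in\cH^3$, and the maps $\cQ_j:\cH^3\to\cH^{3-j}$ are odd and analytic near $0$. The same then holds for
\[
\cC(W)=\big(B_\Gamma\cQ_j(\Phi^{-1}(W))\big)_{j=0,1,2}\in Y:=\prod_{j=0}^2H^{5/2-j}(\Gamma)^2 .
\]
Consequently $\cC=\cC_0+\cC_1$, where
\[
\cC_0W=\big(B_\Gamma(-\Lambda^{-1}\cA)^j\Lambda^{-1}W\big)_{j=0,1,2},\qquad\|\cC_1(W)\|_Y\le C\|W\|_{\cH^3}^3,\qquad\|\cC_1'(W)\|\le C\|W\|_{\cH^3}^2 .
\]

\begin{lem}\label{L:corr}
There are $r,C>0$ such that for each real $W$ with $\|W\|_{\cH^3}\le r$ there is a real $Z\in\cH^3$ with
\[
\cC(W+Z)=0,\qquad\nabla\cdot Z_E=0\text{ in distributions on }\R^2,\qquad\|Z\|_{\cH^3}\le C\big(\|\cC_0W\|_Y+\|W\|_{\cH^3}^3\big).
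\]
\end{lem}

\begin{proof}
Consider fields which vanish on $\R^2_-$ and have the form
\[
Z=(\pa_2\psi,-\pa_1\psi,\mu_0h)\ \text{ on }\R^2_+,\qquad\psi\in H^4(\R^2_+),\quad\psi|_\Gamma=0,\quad h\in H^3(\R^2_+).
\]
The zero extension of $\psi$ lies in $H^1(\R^2)$, so $Z_E$ is divergence free on $\R^2$. Let $P=\mu_0^{-1}\nabla\cdot p\nabla$. On $\Lambda^{-1}Z=(p\pa_2\psi,-p\pa_1\psi,h)$ the operator $-\Lambda^{-1}\cA$ acts by $(\psi,h)\mapsto(h,P\psi)$. Hence $\cC_0Z$ consists of the traces of
\[
(-p\pa_1\psi,\ h),\qquad(-p\pa_1h,\ P\psi),\qquad(-p\pa_1P\psi,\ Ph).
\]
This system is triangular in the normal traces, and its diagonal entries are nonzero constants. Given $y\in Y$, it determines successively
\[
(\pa_1\psi,h)|_\Gamma\in(H^{5/2})^2,\qquad(\pa_1h,\pa_1^2\psi)|_\Gamma\in(H^{3/2})^2,\qquad(\pa_1^3\psi,\pa_1^2h)|_\Gamma\in(H^{1/2})^2 .
\]
These are exactly the trace spaces for $\psi\in H^4$ and $h\in H^3$. The trace theorem thus provides a bounded right inverse $\mathcal R:Y\to\cH^3$ of $\cC_0$ whose values have the above form.

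The equation $\cC(W+\mathcal Ry)=0$ reads $y=-\cC_0W-\cC_1(W+\mathcal Ry)$. For large $C_*$ and then small $r$, the right side is a contraction of the ball of radius $2\|\cC_0W\|_Y+C_*\|W\|_{\cH^3}^3$ in $Y$. We take $Z=\mathcal Ry$ for the fixed point $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:data}]
We treat the general ansatz \eqref{E:ansJ}. All functions are evaluated at $t=0$.

\emph{Step 1: A charge free approximation.} Let
\[
\psi^*=\eps\sum_{j\in\cJ}\frac{\ie}{j\nu_0}a_jm_3^{(j)}\e^{\ie jk_0x_2}+\cc\in H^1(\R^2),\qquad W^*=\big(\pa_2\psi^*,-\pa_1\psi^*,\mu_0(V_0)_3\big).
\]
Then $\nabla\cdot W_E^*=0$ on $\R^2$. By \eqref{E:elim} with $f=0$, the difference $W^*-\Lambda V_0$ has only the first component $\eps^2\sum_j\frac\ie{j\nu_0}\pa_Xa_j\,m_3^{(j)}\e^{\ie jk_0x_2}+\cc$ Together with \eqref{E:scale} and Lemma~\ref{L:a} this gives
\begin{equation}\label{E:Wstar}
\|W^*-\Lambda V_0\|_{\cH^3}+\|V_0-\Ua\|_{\cH^3}\le C\eps^{3/2},\qquad\|V_0\|_{\cH^3}\le C\eps^{1/2}.
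\end{equation}
Each summand $u=\eps a_jm^{(j)}\e^{\ie jk_0x_2}$ of $V_0$ satisfies $B_\Gamma u=0$ and
\[
-\Lambda^{-1}\cA u=-\ie j\nu_0u+\eps^2\pa_Xa_j\,\Lambda^{-1}L_1m^{(j)}\e^{\ie jk_0x_2}.
\]
The last term is $O(\eps^{3/2})$ in $\cH^3$. Hence $(-\Lambda^{-1}\cA)^iu-(-\ie j\nu_0)^iu$ is $O(\eps^{3/2})$ in $\cH^{3-i}$ for $i\le2$. We conclude that $\|\cC_0W^*\|_Y\le C\eps^{3/2}$.

\emph{Step 2: The charges.} Define $D^\varrho$ by $\widehat{D^\varrho}=-\ie\xi|\xi|^{-2}\widehat\varrho$. This field is curl free, $\nabla\cdot D^\varrho=\varrho$, and $\|D^\varrho\|_{L^2}\le\|\varrho\|_*$. Using $\int_\R|\xi|^{-2}\dd\xi_1=\pi/|\xi_2|$, we get
\[
\|\pa_2^iD^\varrho\|_{L^2}\le C\big(\|\pa_2^{i-1}\varrho_0\|_{L^2}+\|\varrho_\Gamma\|_{H^{i-1/2}}\big),\qquad i=1,2,3 .
\]
On $\R^2_\pm$ the identities $\pa_1D^\varrho_2=\pa_2D^\varrho_1$ and $\pa_1D^\varrho_1=\varrho_0-\pa_2D^\varrho_2$ give the normal derivatives inductively. So $\|D^\varrho\|_{\cH^3}\le C\|\varrho\|_*$.

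\emph{Step 3: Conclusion.} We apply Lemma~\ref{L:corr} to $W=W^*+(D^\varrho,0)$. Since $\|W\|_{\cH^3}\le C\eps^{1/2}$ and $\|\cC_0W\|_Y\le C\eps^{3/2}$, we obtain $\|Z\|_{\cH^3}\le C\eps^{3/2}$. The field $U^{(0)}=\Phi^{-1}(W+Z)$ is compatible and has the charges $\varrho$. It differs from $\Lambda^{-1}(W+Z)$ by $O(\|W+Z\|_{\cH^3}^3)=O(\eps^{3/2})$. Now \eqref{E:Wstar} proves (i).

For (ii), let $U^{(0)}$ satisfy \eqref{E:adm}. Then $D=\cD(U^{(0)})-W_E^*$ is $O(\eps^{3/2})$ in $\cH^3$ and has the distributional divergence $\varrho$. The trace theorem and $|\widehat\varrho|\le|\xi||\widehat D|$ yield $\|\varrho\|_*\le C\|D\|_{\cH^3}$.
\end{proof}

\section{Proof of Theorems~\ref{T:main} and~\ref{T:sys}}\label{S:proof}

\subsection{Bootstrapping argument}

The following stability estimate does not use the form of the ansatz. It is linear in the size of the defect, so no power of $\eps$ is lost.

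\begin{prop}\label{P:stab}
Under \eqref{H1} there are $K,\delta_0>0$ with the following property. Let $V\in\cG^3$ be a real field on $[0,t_*]$ with $B_\Gamma V=0$ and $\Res:=\Res(V)\in\cG^3$. Let $\delta:[0,t_*]\to(0,\delta_0]$ be continuous with
\[
\|\pa^\alpha V(t)\|_{L^\infty}\le\delta(t)\qquad\text{for }|\alpha|\le4,\ \alpha_1\le3 .
\]
For compatible $U^{(0)}$ put
\[
\rho(t)=\|U^{(0)}-V(0)\|_{\cH^3}+\sup_{s\le t}\tn{\Res(s)}_2+\int_0^t\tn{\Res(s)}_3\dd s,\qquad \zeta(t)=K\rho(t)\exp\Big(K\!\int_0^t\delta^2\dd s\Big).
\]
If $\zeta\le\delta/2$ on $[0,t_*]$, then the solution of \eqref{E:Max} exists on $[0,t_*]$ and $\tn{(U-V)(t)}_3\le\zeta(t)$.
\end{prop}

\begin{proof}
The constants $C$ below depend only on the material. Let $U$ be given by Theorem~\ref{T:loc}, and set $R=U-V$, $z=\tn R_3$ and $G=N(U)-N(V)$. Then
\begin{equation}\label{E:R}
\pa_t(\Lambda R+G)+\cA R=-\Res,\qquad B_\Gamma R=0 .
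\end{equation}
The term $G$ is $\epsilon_3$ times a cubic polynomial in $V$ and $R$, and each monomial contains a factor from $R$. Consider such a monomial with at most four derivatives distributed over its factors. Assume that no factor from $R$ carries four derivatives and that no factor from $V$ carries $\pa_1^4$. If $z\le\delta$, then
\begin{equation}\label{E:prod}
\text{the $L^2$-norm of this product is at most }C\delta^2z .
\end{equation}
Indeed, we put the factors from $V$ in $L^\infty$. If at most one factor from $R$ has order larger than $1$, we use $\cH^2\hookrightarrow L^\infty$. Otherwise two of them have order $2$, and we also use $\cH^1\hookrightarrow L^4$. In particular, $\tn G_3\le C\delta^2z$.

\emph{Step I: Initial values.} Let $y_j=\sum_{i\le j}\|\pa_t^iR(0)\|_{\cH^{3-i}}$, and suppose that $y_j\le\delta(0)$ for some $j\le2$. We apply $\pa_t^j$ to \eqref{E:R}. The terms of $\pa_t^{j+1}G$ which contain $\pa_t^{j+1}R$ add up to $N'(U)\pa_t^{j+1}R$. Their $\cH^{2-j}$-norm is at most $C\delta_0^2\|\pa_t^{j+1}R\|_{\cH^{2-j}}$ and can be absorbed. The other terms are bounded by $Cy_j$ as in \eqref{E:prod}. Hence $y_{j+1}\le C(y_j+\rho(0))$. Since $y_0\le\rho(0)\le\delta(0)/(2K)$, for large $K$ we obtain
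\[
z(0)\le C\rho(0)\le\delta(0)/2 .
\]
In Steps II and III we work on an interval $[0,t]$ on which $z\le\delta$. We put
\[
z_j=\sum_{|\alpha|\le3,\ \alpha_1\le j}\|\pa^\alpha R\|_{L^2}.
\]

\emph{Step II: Tangential derivatives.} Let $|\alpha|\le3$, $\alpha_1=0$ and $r=\pa^\alpha R$. Write $\pa^\alpha G=N'(U)r+g_\alpha$. In $g_\alpha$ each factor from $R$ has order at most $2$, so $\|\pa_tg_\alpha\|_{L^2}\le C\delta^2z$ by \eqref{E:prod}. The matrix $S=\Phi'(U)$ is symmetric and uniformly positive, and $\|\pa_tS\|_{L^\infty}\le C\delta^2$. Because $B_\Gamma R=0$, equation \eqref{E:R} holds in distributions across $\Gamma$. Therefore so does
\[
\pa_t(Sr)+\cA r=h:=-\pa_tg_\alpha-\pa^\alpha\Res .
\]
We claim that
\[
\frac{\mathrm d}{\mathrm dt}\langle Sr,r\rangle=2\langle h,r\rangle-\langle(\pa_tS)r,r\rangle .
\]
To see this, mollify in $(x_2,t)$ only. By the equation, the second and third components of the mollified $r$ lie in $H^1(\R^2)$, so the term with $\cA$ drops out. The commutator with $S$ tends to zero by Friedrichs' lemma, since $S$ is Lipschitz in $(x_2,t)$ uniformly in $x_1$. The identity and Step I give
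\begin{equation}\label{E:tan}
z_0(t)\le C\rho(t)+C\int_0^t\delta^2z\dd s .
\end{equation}

\emph{Step III: Normal derivatives.} Let $q=\nabla\cdot(\epsilon_1R_E+G_E)$ on $\R^2_\pm$. By \eqref{E:R} we have $\pa_tq=-\nabla\cdot\Res_E$. We bound the purely spatial derivatives of $q$ by integrating this identity in time, and the others directly. This yields $\tn{q(t)}_2\le C\rho(t)$. Moreover,
\begin{align*}
\pa_1R_3&=-\epsilon_1\pa_tR_2-\pa_tG_2-\Res_2,\\
\pa_1R_2&=\pa_2R_1-\mu_0\pa_tR_3-\Res_3,\\
\pa_1R_1&=-\pa_2R_2+p\,\big(q-\epsilon_1'R_1-\nabla\cdot G_E\big).
\end{align*}
Applying $\pa^\beta$ with $|\beta|\le2$ and $\beta_1\le j$, we find $z_{j+1}\le C(z_j+\rho+\tn G_3)$ for $j=0,1,2$. Thus $z=z_3\le C(z_0+\rho)+C\delta_0^2z$. For small $\delta_0$ the last term is absorbed.

\emph{Step IV: Continuation.} With \eqref{E:tan} we arrive at $z(t)\le C\rho(t)+C\int_0^t\delta^2z\dd s$. As $\rho$ is nondecreasing, Gronwall's inequality gives $z\le\zeta\le\delta/2$ if $K$ is large. By continuity this holds on $[0,t_*]\cap[0,t_M)$. There $\|U\|_{L^\infty}\le C\delta_0\le r_0$, and $\|U\|_{\cH^3}$ is bounded. Theorem~\ref{T:loc} yields $t_M>t_*$.
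\end{proof}

\subsection{Final error estimate}

We prove Theorem~\ref{T:sys}, and hence Theorem~\ref{T:main}(i). Take $V=\Ue$, $t_*=T_\eps\eps^{-2}$ and
\[
\delta(t)=C\eps\|A(\cdot,\eps^2t)\|_{L^\infty}+\eps^{5/4}.
\]
By \eqref{E:Vinf} and \eqref{E:tame} this function has the properties required in Proposition~\ref{P:stab}. Also
\[
\int_0^t\delta^2\dd s\le C\log\Theta(T)+2\eps^{1/2}T\le C\log\Theta(T)+2 .
\]
Lemma~\ref{L:a}, \eqref{E:tame} and \eqref{E:scale} give
\begin{equation}\label{E:V0}
\|V_0-\Ua\|_{\cH^3}\le C\eps^{1/2}\sum_{i=0}^3\eps^i\|\pa_X^i(a-A)\|_{L^2}\preceq\eps^{3/2}.
\end{equation}
Since $\Vr(0)=0$, admissible data satisfy $\|U^{(0)}-\Ue(0)\|_{\cH^3}\le C\eps^{3/2}$. Proposition~\ref{P:res} now shows that $\rho\preceq\eps^{3/2}$. So $\zeta\preceq\eps^{3/2}$, and therefore $\zeta\le\eps^{11/8}\le\delta/2$. The solution thus exists on $[0,t_*]$, and $\tn{U-\Ue}_3\preceq\eps^{3/2}$. By \eqref{E:V2} and \eqref{E:V0},
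\begin{equation}\label{E:fine}
\|U-\Ua-\Vr\|_{\cH^3}\preceq\eps^{3/2}.
\end{equation}
We have $\tn\Vr_3\preceq\eps$ and $\|\Vr\|_{L^\infty}\preceq\eps^2$, and $\Vr=0$ if $\cK=\emptyset$. This proves \eqref{E:main}.

If $A(\cdot,0)\in H^6$, then \eqref{E:sys} and \eqref{E:tame} give $\|\pa_X^i\pa_T^jA\|_{L^2}\preceq1$ for $i+2j\le6$. So $\|\mathsf D^\beta A\|_{L^2}\preceq\eps$ for $1\le|\beta|\le3$, and the same is true for $a$. Hence \eqref{E:V0} and \eqref{E:fine} hold in the norm $\tn\cdot_3$. \qed

\subsection{Lower bounds}

It remains to prove parts (ii) and (iii) of Theorem~\ref{T:main}, so now $\cJ=\{1\}$. Note that $k_0\ne0$ by \eqref{H2} and that $\theta=k_0X/\eps+(k_0\nu_1-\nu_0)t$. For $u\in C([0,T_0],L^1(\R))$ and $l\ne0$, the Riemann--Lebesgue lemma gives
\begin{equation}\label{E:RL}
\int_\R u(X,T)\e^{\ie l\theta}\dd X\to0\qquad\text{as }\eps\to0,\text{ uniformly for }T\in[0,T_0].
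\end{equation}

\begin{proof}[Proof of \eqref{E:low}]
The third equation in \eqref{E:Max} is linear, that is, $(\cL U)_3=0$. On the other hand, \eqref{E:L} and \eqref{E:elim} give
\[
(\cL\Ua)_3=\big(-\eps^2w\,\pa_XA+\eps^3\mu_0m_3\pa_TA\big)\e^{\ie\theta}+\cc,\qquad w=\Big(\mu_0\nu_1-\frac{k_0}{\nu_0\epsilon_1}\Big)m_3 .
\]
The zeros of $m_3$ are isolated, since it solves a second-order ODE. Also $\epsilon_1$ is not constant, because otherwise the homogeneous equation \eqref{E:SL} would have no nontrivial $L^2$-solution. Hence $w\not\equiv0$. Choose $\chi\in C_c^\infty(0,1)$, $g\in C_c^\infty(\R\setminus\{0\})$ and $\phi\in C_c^\infty(\R)$ with $\int\chi=1$ and $\langle w,g\rangle\langle A_0',\phi\rangle\ne0$. For $\psi=\chi(t)g(x_1)\phi(X)\e^{\ie\theta}$ we obtain from \eqref{E:RL}
\[
\int_0^1\big\langle(\cL(U-\Ua))_3,\psi\big\rangle\dd t=\eps\big(\langle w,g\rangle\langle A_0',\phi\rangle+o(1)\big).
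\]
After an integration by parts, the left side is bounded by $C\eps^{-1/2}\sup_{t\le1}\|U-\Ua\|_{L^2}$.
\end{proof}

\begin{proof}[Proof of \eqref{E:limit}]
Fix $T$ and write $b=b_3$ and $f=3\ie\nu_0\gamma a^3$. By \eqref{E:fine} we may replace $U-\Ua$ by $\Vr$. An integration by parts shows
\[
\Big|\int b^2\e^{6\ie\theta}\dd X\Big|\le C\eps\|b\|_{L^2}\|\pa_Xb\|_{L^2}\le C\eps^{1/2}.
\]
The normalization of $m^{(3)}$ thus gives $\eps^{-2}\|\Lambda^{1/2}\Vr\|_{L^2}^2=2\eps\|b\|_{L^2}^2+o(1)$. We apply the unitary Fourier transform in $X$ to \eqref{E:bform} and call the frequency $\eps\xi$. This yields
\[
\eps\|b(\cdot,T)\|_{L^2}^2=\int_\R\Big|\int_0^T\e^{\ie\sigma\xi S}\widehat f(\eps\xi,S)\dd S\Big|^2\dd\xi .
\]
As $f$ and $\pa_Tf$ are bounded in $L^1$, an integration by parts bounds the inner integral by $C(1+|\xi|)^{-1}$. By Lemma~\ref{L:a},
\[
\widehat f(\eps\xi,S)\to(2\pi)^{-1/2}\,3\ie\nu_0\gamma\int_\R A(X,S)^3\dd X .
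\]
Dominated convergence and Plancherel's theorem in $S$ now give
\[
\eps\|b(\cdot,T)\|_{L^2}^2\to\frac{9\nu_0^2|\gamma|^2}{|\sigma|}\int_0^T\Big|\int_\R A^3\dd X\Big|^2\dd S .\qedhere
\]
\end{proof}

\begin{proof}[Proof of (iii)]
Suppose that, along a sequence $\eps\to0$, there are solutions with $\|U-\Ua\|_{L^\infty}=o(\eps)$ uniformly on $[0,T_0\eps^{-2}]$. For $\phi\in C_c^\infty(\R)$ let
\[
\Psi=\big(\phi(X)m^{(3)}-\ie\eps\phi'(X)n^{(3)}\big)\e^{3\ie\theta}.
\]
Since $\sigma=0$, formulas \eqref{E:disp} and \eqref{E:L} give $\cL\Psi=\ie\eps^2\phi''Mn^{(3)}\e^{3\ie\theta}$. The profiles are integrable, so
\[
\|\Psi\|_{L^1}\le C\eps^{-1},\qquad\|\cL\Psi\|_{L^1}\le C\eps,\qquad\|\pa_t\Psi+3\ie\nu_0\phi\,m^{(3)}\e^{3\ie\theta}\|_{L^1}\le C .
\]
Both $U$ and $\Psi$ satisfy the interface conditions. Hence $\langle\cA U,\Psi\rangle=-\langle U,\cA\Psi\rangle$, and
\begin{equation}\label{E:test}
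\frac{\mathrm d}{\mathrm dt}\langle\Phi(U),\Psi\rangle=\langle U,\cL\Psi\rangle+\langle N(U),\pa_t\Psi\rangle .
\end{equation}
In $L^\infty$ we have $\Phi(U)=\Lambda\Ua+o(\eps)$ and $N(U)=N(\Ua)+o(\eps^3)$. The field $\Ua$ contains no third harmonic. By \eqref{E:RL} we therefore have, uniformly in $t$,
\begin{gather*}
\langle\Phi(U),\Psi\rangle=o(1),\qquad\langle U,\cL\Psi\rangle=o(\eps^2),\\
\langle N(U),\pa_t\Psi\rangle=\eps^2\Big(3\ie\nu_0\gamma\int_\R A^3\overline\phi\dd X+o(1)\Big).
\end{gather*}
We integrate \eqref{E:test} over $[0,T\eps^{-2}]$ and let $\eps\to0$. Since $\gamma\ne0$, this shows that $\int_0^T\!\int_\R A^3\overline\phi\dd X\dd S=0$ for all $T\le T_0$ and all $\phi$. Hence $A_0=0$, a contradiction.
\end{proof}

\appendix
\section{Construction of resonant media}\label{S:ex}

We prove Proposition~\ref{P:ex} by perturbing the harmonic oscillator, for which all odd harmonics are locked.

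\emph{Step 1: Reduction.} Let $1/\epsilon_1(x_1)=1+\tau^2Q(\tau x_1)$, where $\tau>0$ is small and $Q$ is bounded and equal to a constant $Q_\infty$ near $\pm\infty$. With $y=\tau x_1$ and $\mu_0\omega^2=k^2(1+\tau^2E)$, the homogeneous equation \eqref{E:SL} becomes
\begin{equation}\label{E:Q}
-k^{-2}\pa_y\big((1+\tau^2Q)\pa_yu\big)+Qu=Eu .
\end{equation}
Guided modes correspond to the eigenvalues $E<Q_\infty$. Let $E_0(k)\le E_1(k)\le\dots$ be the min--max values of \eqref{E:Q}. We take the carrier wave belonging to $E_0(k_0)$ and put
\[
g_n(k)=E_0(k)-E_n((2n+1)k),\qquad n=1,\dots,4 .
\]
If $g_1(k_0)=0$, then $3$ is resonant. At a fixed value of $E$, the group velocity $\omega'(k)$ is an injective function of $kE'(k)$. So in this case $\sigma=0$ if and only if $g_1'(k_0)=0$.

\emph{Step 2: The model.} Consider \eqref{E:Q} with $\tau=0$ and $Q=y^2+\eta P$, where $P$ is bounded and has compact support. For $\eta=0$ we have $E_n(k)=(2n+1)/k$, and hence $g_n\equiv0$. The squared normalized eigenfunctions are $\rho_n(k,y)=k^{1/2}h_n(k^{1/2}y)^2$, with the Hermite functions $h_n$. Analytic perturbation theory gives, locally in $C^1$ with respect to $k$,
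\[
g_n(k)=\eta\int P\,\psi_n(k,y)\dd y+O(\eta^2),\qquad\psi_n(k,y)=\rho_0(k,y)-\rho_n((2n+1)k,y).
\]
At $k=1$ the six functions $\psi_1,\pa_k\psi_1,\pa_k^2\psi_1,\psi_2,\psi_3,\psi_4$ are linearly independent. Indeed, for $n=2,3,4$ the Gaussian $\e^{-(2n+1)y^2}$ occurs only in $\psi_n$. In the first three functions $\e^{-y^2}$ is multiplied by polynomials of degree $0$, $2$ and $4$.

We can therefore prescribe the six integrals of these functions against an element of $C_c^\infty(\R)$. Choose $P_1\in C_c^\infty(\R)$ with the integrals $(1,0,0,0,0,0)$. Choose $P_0$ with compact support, smooth except for a jump at $0$, with the integrals $(0,0,-2,1,1,1)$. For $P=P_0+sP_1$ and $|s|\le1$ we obtain
\[
\int P\psi_1\dd y=s-(k-1)^2+O(|k-1|^3),\qquad\pa_k\int P\psi_1\dd y=-2(k-1)+O(|k-1|^2).
\]
Fix a small $h>0$, and put $I=[1-h,1+h]$ and $s_0=h^2/2$. Then fix a small $\eta>0$. The following strict inequalities hold.
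\begin{enumerate}
\item[(a)] $g_1(1\pm h)<0$ for $|s|\le s_0$, and $g_1<0$ on $I$ for $s=-s_0$.
\item[(b)] For $s=s_0$ we have $g_1(1+h/2)>0$, and $g_1'<0$ on $[1+h/2,1+h]$.
\item[(c)] For $n=2,3,4$, $k\in I$ and $|s|\le s_0$ we have $g_n(k)>0$ and $E_0(k)<E_{n+1}((2n+1)k)$.
\end{enumerate}

\emph{Step 3: Passage to a medium.} Replace $y^2$ by a smooth function $Q_\ell$ which is constant near $\pm\infty$ and satisfies $\min\{y^2,\ell\}\le Q_\ell\le y^2$. As $\ell\to\infty$, the values $E_0,\dots,E_5$ converge to those of the model, locally uniformly in $(k,s)$. Here the upper bound is immediate from the min--max principle. For the lower bound, note that normalized functions of bounded energy are bounded in $H^1$ and have mass $O(r^{-2})$ in $\{|y|>r\}$ for $r^2\le\ell$. Rellich's theorem thus applies to the eigenfunctions. For large $\ell$ these six values lie below $Q_\infty$, so they are simple eigenvalues and analytic in $k$.

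For fixed $\ell$, taking $\tau>0$ changes the kinetic part of the quadratic form by a factor $1+O(\tau^2)$. So the eigenvalues converge locally uniformly as $\tau\to0$. In both limits $E_0'$ and $E_1'$ also converge locally uniformly in $k$. This is because $E_0$ and $E_0+E_1$ are differentiable and, being infima of affine functions, concave in $k^{-2}$.

Hence (a)--(c) persist for large $\ell$ and then small $\tau>0$. The resulting $\epsilon_1$ satisfies \eqref{H1} and jumps at $0$. By (c), the numbers $5,7,9$ are not resonant for any $k_0\in I$.

For $s=s_0$, properties (a) and (b) give a zero $k_0$ of $g_1$ with $g_1'(k_0)<0$. Then $3$ is resonant and $\sigma\ne0$. Next, $\max_Ig_1$ is continuous in $s$, negative at $-s_0$ and positive at $s_0$. So it vanishes for some $s$. By (a) the maximum is attained at an interior point $k_0$. There $g_1(k_0)=g_1'(k_0)=0$, so $3$ is resonant and $\sigma=0$.

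\emph{Step 4: The coupling.} For large $x_1$ the coefficient $\epsilon_1$ is constant. There $m_3$ and $m^{(3)}_3$ are nonzero multiples of $\e^{-qx_1}$ and $\e^{-3qx_1}$, where $q^2=k_0^2-\mu_0\nu_0^2\epsilon_1^{+\infty}\in(0,k_0^2)$. By \eqref{E:elim} the integrand of $\gamma$ equals
\[
\epsilon_3\,(\nu_0\epsilon_1)^{-4}(k_0^4-q^4)\,m_3^3\,\overline{m^{(3)}_3}
\]
in this region. If $\gamma=0$ for $\epsilon_3\equiv1$, we add to $\epsilon_3$ a nonnegative smooth bump supported there and obtain $\gamma\ne0$. \qed

\end{document}
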